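\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
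\DeclareMathOperator{\pd}{pd}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sTor}{\mathcal{T}or}
\newcommand{\Per}{{}^{0}\mathfrak{Per}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\K}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
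\title{Flops and Mutation beyond Gorenstein Terminal Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For flops of $3$-folds with Gorenstein terminal singularities, Wemyss proved that mutation is inverse to the flop functor. We determine exactly how far this theorem extends. For arbitrary normal singularities, mutation computes the flop if and only if the flop functor is an equivalence, and the two functors are then inverse. Over a Cohen--Macaulay base, this happens if and only if the contraction algebra is perfect and an explicit quiver Grassmannian is a curve. If the $3$-fold is generically smooth along the flopping curves, the answer is a classification: the base must be a hypersurface, and either it is a double point or the exceptional fibre is a reduced $\PP^1$. It follows that Wemyss's conjectural criterion, that perfectness alone suffices, holds for terminal singularities of every index. It fails for canonical singularities: we construct a Gorenstein flop with perfect contraction algebra which replaces one curve by five, so that its two sides are not derived equivalent.
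\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
Let $f\colon X\to\Spec R$ be a projective birational morphism of normal $3$-folds, where $R$ is complete local, the fibres have dimension at most one, and $\mathbf{R}f_*\cO_X=\cO_R$. Van den Bergh \cite{VdB} constructed a tilting bundle $\cV_X$ on $X$, and thus a derived equivalence $\Psi_X$ between $X$ and $\Lambda:=\End_X(\cV_X)$. The Homological MMP of Wemyss \cite{W} replaces flops of $X$ by mutations of $\Lambda$. It rests on \cite[4.2]{W}: if $R$ is Gorenstein, $f$ is crepant and $X$ has only Gorenstein terminal singularities, then mutation produces the algebra of the flop, and the mutation functor is inverse to the flop functor of Bridgeland and Chen \cite{Br,Chen}.

Outside this setting, several sufficient conditions for derived equivalence are known. Van den Bergh \cite[Theorem C]{VdB} treats flops over canonical hypersurface singularities of multiplicity two, and Bodzenta--Bondal \cite{BB} identify his equivalence with the inverse of the flop functor. Tomonaga \cite{T} recently described the crepant models, and their mutations, for hypersurfaces $uv=f$ of any dimension. For terminal singularities of higher index, Kawamata \cite{Kaw} and Abramovich--Chen \cite{AC} obtain equivalences after replacing $X$ by a stack. A necessary and sufficient condition was proposed by Wemyss.

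\begin{conj}[{\cite[B.1, B.2]{W}}]\label{conj}
Consider a flopping contraction of a $3$-fold $X$ with rational singularities.
\begin{enumerate}
\item The flop functor is an equivalence precisely when the universal noncommutative deformation of the flopping curves is a perfect complex.
\item When it is perfect, mutation still computes the algebra of the flop.
\end{enumerate}
\end{conj}

This paper finds the exact range of validity of \cite[4.2]{W}, and as a consequence settles \ref{conj}.

\subsection{Flops and Mutation}
Choose curves $\{C_i\mid i\in I\}$ above the closed point whose contraction $g\colon X\to Y$ is small. Let $g^+\colon X^+\to Y$ be an opposite small contraction, as in \ref{flop setup}; this includes both flops and flips. Write $p,q$ for the projections of $X\times_YX^+$ to $X$ and $X^+$. As in \cite{Chen,BB}, the \emph{flop functor} is $\sF:=\mathbf{R}p_*\circ\mathbf{L}q^*$. On the algebraic side, mutation gives a tilting bundle $\nu_I\cV_X$ on $X$, its endomorphism ring $\nu_I\Lambda$, and an equivalence $\Phi_I\colon\Db(\fmod\Lambda)\to\Db(\fmod\nu_I\Lambda)$.

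Our first result assumes nothing about crepancy, and allows all normal singularities.

\begin{thm}[={\ref{flop=mut}}]\label{intro 1}
The functor $\sF$ is an equivalence $\Db(\coh X^+)\to\Db(\coh X)$ if and only if $\cV_{X^+}$ is the proper transform of $\nu_I\cV_X$. In this case $\End_{X^+}(\cV_{X^+})\cong\nu_I\Lambda$, and
\[
\Phi_I\cong\Psi_{X^+}\circ\sF^{-1}\circ\Psi_X^{-1}.
\]
\end{thm}

\subsection{Detecting the Equivalences}
It remains to decide when the conditions of \ref{intro 1} hold. By \ref{local} this is a complete local question on $Y$, so suppose that $Y=\Spec R$. Suppose also that $f$ is a \emph{flopping contraction}, meaning here that $f$ is an isomorphism away from the closed fibre $C$, and that $R$ is Cohen--Macaulay and $\mathbb{Q}$-Gorenstein. This covers all flops in \ref{conj}.

Write $H^0(\cV_X)=R\oplus N$, where $N=\bigoplus N_i$ has one summand for each curve, and let $\Lambda_{\con}$ be the contraction algebra of \cite{DW}. The perfectness in \ref{conj} is the condition $\pd_\Lambda\Lambda_{\con}<\infty$.

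\begin{thm}[={\ref{perfect}}]\label{intro 2}
For a flopping contraction, $\pd_\Lambda\Lambda_{\con}<\infty$ if and only if $\Omega N_i\cong N_i^*$ for all $i$. If $X$ is regular at some point of $C$, this holds if and only if $R$ is a hypersurface.
\end{thm}

Perfectness is one of two obstructions. The other is measured by the quiver Grassmannian $\Gr(N)$ of those $\End_R(N)$-module quotients of $N/\m N$ that have dimension vector $(\rank N_i)$.

\begin{thm}[={\ref{criterion}}]\label{intro 3}
For a flopping contraction, the following are equivalent.
\begin{enumerate}
\item The flop exists and the flop functor is an equivalence.
\item $\pd_\Lambda\Lambda_{\con}<\infty$ and $\dim\Gr(N)\leq1$.
\end{enumerate}
\end{thm}

Condition (2) does not refer to $X^+$, so it can be tested before flopping. For a large class of $X$, including all those with isolated singularities, we find every case in which it holds.

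\begin{thm}[={\ref{classification}}]\label{intro 4}
Suppose that $f$ is a flopping contraction, and that $X$ is regular at the generic points of $C$. Then the conditions of \ref{intro 3} hold if and only if
\begin{enumerate}
\item[(a)] $R$ is a hypersurface of multiplicity two, or
\item[(b)] $R$ is a hypersurface and $C\cong\PP^1$ as a scheme.
\end{enumerate}
\end{thm}

Thus, apart from flops of length one, the double point hypothesis of \cite{VdB,BB} is necessary for such $X$. The proof compares two bounds on the linear part of a matrix factorisation of $N$. Regularity of $X$ gives a lower bound, and in multiplicity at least three the shape of $\Gr(N)$ gives an upper bound. Since Gorenstein terminal singularities are isolated double points, \ref{intro 1} and \ref{intro 4} contain \cite[4.2]{W}.

\subsection{Applications}
By \ref{intro 3}, perfectness is always necessary. Whether it is sufficient depends on the singularities.

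\begin{cor}[={\ref{terminal}}]
Conjecture \ref{conj} is true if $X$ has terminal singularities, of any index. In this case $\sF$ is an equivalence if and only if $X$ is Gorenstein.
\end{cor}

\begin{thm}[={\ref{counter}}]
There is a flop of an irreducible curve, in a $3$-fold $X$ with isolated canonical Gorenstein singularities, such that $\pd_\Lambda\Lambda_{\con}<\infty$ but $X$ and $X^+$ are not derived equivalent. Both parts of \ref{conj} are therefore false.
\end{thm}

\subsection{Generalities}
We work only in dimension three. The regularity hypothesis in \ref{intro 4} cannot be removed, by \ref{nonGor}; without it we have the criterion \ref{intro 3}, but no list. Apart from \ref{counter}, which excludes all equivalences, our results concern the functor $\sF$.

\subsection{Notation and Conventions}
We work over $\K$. We write $(-)^*$ for the dual of a module or sheaf, $\Omega$ for the minimal syzygy over $R$, and $\add\cA$ for the category of summands of finite sums of copies of $\cA$. An object is \emph{basic} if its indecomposable summands are pairwise non-isomorphic. A coherent sheaf is \emph{acyclic} if all its cohomology vanishes, including $H^0$. Unlike in \cite{W}, the module $N$ does not contain the summand $R$.

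\section{General Preliminaries}

This section fixes notation and collects standard consequences of \cite{VdB}.

\subsection{Perverse Sheaves and Tilting}

\begin{setup}\label{general}
Let $(R,\m)$ be a three-dimensional complete local normal noetherian $\K$-algebra with residue field $\K$. Let $f\colon X\to\Spec R$ be projective and birational, with $X$ normal, with fibres of dimension at most one, and with $\mathbf{R}f_*\cO_X=\cO_R$.
\end{setup}

Let $C$ be the scheme-theoretic closed fibre. Its reduced components $C_1,\dots,C_n$ are copies of $\PP^1$, and we write $r_i$ for the multiplicity of $C$ along $C_i$. We use the following facts from \cite[\S3]{VdB}; see also \cite[\S2.2]{W}.
\begin{enumerate}
\item[(V1)] $H^2$ vanishes on quasi-coherent sheaves. So for a vector bundle $\cA$, the vanishing of $\Ext^1_X(\cA,-)$ passes to quotients.
\item[(V2)] Taking degrees on the $C_i$ gives $\Pic X\cong\mathbb{Z}^n$. Let $\cL_i$ have degree $\delta_{ij}$ on $C_j$.
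\item[(V3)] There are indecomposable bundles $\cM_i$ of rank $r_i$, with exact sequences $0\to\cO_X^{r_i-1}\to\cM_i\to\cL_i\to0$. The globally generated bundles $\cA$ with $H^1(\cA^*)=0$ are precisely the direct sums of copies of $\cO_X$ and the $\cM_i$.
\item[(V4)] Set $\cN_i:=\cM_i^*$, $\cV_X:=\cO_X\oplus\bigoplus_i\cN_i$ and $\Lambda:=\End_X(\cV_X)$. Then $\cV_X$ is a tilting bundle, and $\Psi_X:=\RHom_X(\cV_X,-)$ identifies $\Per X$ with $\fmod\Lambda$. Here $\Per X$ consists of the complexes whose only cohomology sheaves are $\cP^{-1}$ and $\cP^0$, in degrees $-1$ and $0$, such that $H^1(\cP^0)=0=H^0(\cP^{-1})$ and no acyclic sheaf has a non-zero map to $\cP^{-1}$.
\item[(V5)] Let $\Lambda_{\con}$ be the quotient of $\Lambda$ by the maps that factor through $\add\cO_X$. Under $\Psi_X$, acyclic sheaves correspond to $\Lambda_{\con}$-modules, and the sheaves $\cO_{C_i}(-1)$ to the simple ones.
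\end{enumerate}
By (V1) $H^1(\m\cO_X)=0$, so $H^0(\cO_C)=\K$ and $C$ has no embedded points. In particular $C\cong\PP^1$ if and only if $\sum r_i=1$.

Every tilting bundle on $X$ gives an equivalence of bounded derived categories \cite[7.6]{HV}. An object $a\in\Db(\coh X)$ is perfect if and only if, for each $b\in\Db(\coh X)$, only finitely many $\Hom(a,b[j])$ are non-zero. Hence equivalences preserve perfectness.

\begin{lemma}\label{basic}
In the setup \ref{general}, the following hold.
\begin{enumerate}
\item A coherent sheaf $\cA$ with $H^1(\cA)=0$ is a quotient of an object of $\add\cV_X$. If also $\Hom_X(\cA,\cO_{C_j}(-1))=0$ for all $j$, then $\cA$ is globally generated.
\item A minimal set of generators of $H^0(\cM_i)$ gives an exact sequence
\begin{equation}\label{euler}
0\to\cN_i\to\cO_X^{2r_i}\to\cM_i\to0.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sheaf $\cA$ lies in $\Per X$, and an epimorphism in $\Per X$ is surjective on zeroth cohomology sheaves. This gives the first claim. The subsheaf of $\cA$ generated by global sections has no $H^1$, so the quotient is acyclic. If non-zero, it maps non-trivially to some $\cO_{C_j}(-1)$, by (V5).

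(2) The kernel $\cK$ of $\cO_X^a\to\cM_i$ has $H^1(\cK)=0$, and $\cK^*$ is globally generated with determinant $\cL_i$. By (V3), $\cK\cong\cN_i\oplus\cO_X^b$. A subbundle $\cO_X\subset\cO_X^a$ has a unit among its coordinates, so minimality forces $b=0$.
\end{proof}

\subsection{Mutation}
Fix $I\subseteq\{1,\dots,n\}$, and let $g\colon X\to Y$ be the contraction of $C_I:=\bigcup_{i\in I}C_i$. Then $Y\to\Spec R$ again satisfies \ref{general}, and by the proof of \cite[2.14]{W}
\begin{equation}\label{pullback}
g^*\cV_Y\cong\cN_{I^c}:=\cO_X\oplus\bigoplus_{j\notin I}\cN_j .
\end{equation}
For $i\in I$, let $\cN_i\to\cU_i$ be the minimal left $(\add\cN_{I^c})$-approximation. The subbundle inclusion in \eqref{euler} factors through it, so there is an exact sequence of vector bundles
\begin{equation}\label{exchange}
0\to\cN_i\to\cU_i\to\cC_i\to0.
\end{equation}

\begin{defin}
Set $\nu_I\cV_X:=\cN_{I^c}\oplus\bigoplus_{i\in I}\cC_i$ and $\nu_I\Lambda:=\End_X(\nu_I\cV_X)$. The \emph{mutation functor} is $\Phi_I:=\RHom_\Lambda(T_I,-)$, where $T_I:=\Hom_X(\cV_X,\nu_I\cV_X)$.
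\end{defin}

The functor $\Hom_X(\cV_X,-)$ is exact on \eqref{exchange}. So in the setting of \cite[4.2]{W}, where $\Lambda=\End_R(H^0(\cV_X))$, the module $T_I$ and the functor $\Phi_I$ are those of \cite[\S6]{IW} and \cite[\S2.3]{W}, and $H^0(\nu_I\cV_X)$ is the mutated module.

\begin{lemma}\label{mutation}
The bundle $\nu_I\cV_X$ is basic and tilting, and the $\cC_i$ are indecomposable. For $i,j\in I$, the degree of $\cC_i$ on $C_j$ is $\delta_{ij}$.
\end{lemma}
\begin{proof}
The approximation property gives $\Ext^1_X(\nu_I\cV_X,\cN_{I^c})=0$. Since $\nu_I\cV_X$ is a quotient of an object of $\add\cN_{I^c}$, it has no self-extensions by (V1). It generates by \eqref{exchange}, which also gives the degrees.

Any endomorphism $\gamma$ of $\cC_i$ lifts to an endomorphism $(\alpha,\beta,\gamma)$ of \eqref{exchange}. If $\alpha$ is invertible then so is $\beta$, by minimality, and hence so is $\gamma$. One of $\alpha$ and $1-\alpha$ is invertible, so $\End_X(\cC_i)$ is local. The degrees distinguish the $\cC_i$ from each other and from the summands of $\cN_{I^c}$.
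\end{proof}

\section{Flops and Mutation}

\begin{setup}\label{flop setup}
In the setup \ref{general}, suppose that $g\colon X\to Y$ is an isomorphism away from $C_I$. Let $g^+\colon X^+\to Y$ be a small projective birational morphism, with $X^+$ normal and $\mathbf{R}^1g^+_*\cO_{X^+}=0$. Suppose that there is a $g$-ample Cartier divisor $D$ whose proper transform $D^+$ is Cartier, with $-D^+$ being $g^+$-ample.
\end{setup}

The vanishing of $\mathbf{R}^1g^+_*\cO_{X^+}$ is automatic when $Y$ is Cohen--Macaulay; see \ref{CM}. The morphism $g^+$ is an isomorphism wherever $g_*D$ is Cartier, so $X^+\to\Spec R$ satisfies \ref{general}. The open set $U:=X\setminus C_I$ is common to $X$, $Y$ and $X^+$, and its complement in each has codimension at least two. Hence morphisms between vector bundles can be computed on $U$.

We mark objects on $X^+$ with a plus sign, and index the curves contracted by $g^+$ by $I^+$. Higher direct images along $g$ and $g^+$ have finite support. So by the Leray sequence and (V1) on $Y$, they vanish for every coherent sheaf with $H^1=0$.

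Over double points, the following description of $\sF$ is essentially due to Bodzenta--Bondal \cite{BB}. The argument here does not use an equation for $Y$.

\begin{lemma}\label{F on V}
In the setup \ref{flop setup}, $\sF(\cV_{X^+})$ is the sheaf $g^*g^+_*\cV_{X^+}/\mathrm{torsion}$.
\end{lemma}
\begin{proof}
Let $\cA$ be a vector bundle on $X^+$ with $\mathbf{R}^1g^+_*\cA=0$. We claim that $\sF(\cA)$ is a sheaf, and that $g^*g^+_*\cA\to\sF(\cA)$ is surjective. To check this, replace $Y$ by an affine open $\Spec A$, and take an affine open $\Spec B$ of $X$ above it. Over $\Spec B$, the cohomology of $\sF(\cA)$ is $H^*(X^+,\cA\otimes_AB)$. A free presentation $Q_1\to Q_0\to B\to0$ of the $A$-module $B$ gives a surjection $\cA\otimes_AQ_0\to\cA\otimes_AB$. Its kernel is a quotient of $\cA\otimes_AQ_1$, so has no $H^1$. Thus $H^1(\cA\otimes_AB)=0$, and $H^0(\cA)\otimes_AQ_0\to H^0(\cA\otimes_AB)$ is surjective. This proves the claim.

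The map $g^*g^+_*\cA\to\sF(\cA)$ is an isomorphism over $U$, so its kernel is torsion. In particular $\sF(\cO_{X^+})=\cO_X$. By the claim, $\sF$ takes the sequence \eqref{euler} on $X^+$ to an exact sequence of sheaves. Hence each $\sF(\cN_i^+)$ embeds in a trivial bundle, and is torsion-free.
\end{proof}

\begin{thm}\label{flop=mut}
In the setup \ref{flop setup}, set $\cG:=\sF(\cV_{X^+})$. The following are equivalent.
\begin{enumerate}
\item $\sF$ restricts to an equivalence $\Db(\coh X^+)\to\Db(\coh X)$.
\item $\cG$ is locally free and $\mathbf{R}^1g_*\cG^*=0$.
\item $\cV_{X^+}|_U\cong\nu_I\cV_X|_U$.
\end{enumerate}
In this case $H^0(\cV_{X^+})\cong H^0(\nu_I\cV_X)$, $\Lambda^+\cong\nu_I\Lambda$, and $\Phi_I\cong\Psi_{X^+}\circ\sF^{-1}\circ\Psi_X^{-1}$.
\end{thm}
\begin{proof}
By \ref{F on V} and \eqref{pullback}, $\cG$ is a torsion-free sheaf which is locally free on $U$ and has $\cN_{I^c}$ as a summand. For $i\in I^+$ put $d_i:=-D^+\cdot C_i^+>0$, and set
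\[
\cW:=\bigoplus_{i\in I^+}(\cN_i^+)^{\oplus d_i},\qquad\cG':=\sF(\cW)\in\add\cG.
\]
By (V2) and \eqref{pullback}, $\det\cW$ differs from $\cO(D^+)$ by a line bundle pulled back from $Y$. If $\cG$ is perfect, then $\det\cG'$ is a line bundle that agrees with $\det\cW$ on $U$, and so
\begin{equation}\label{positive}
\deg(\det\cG'|_{C_i})=D\cdot C_i>0\quad\text{for all }i\in I.
\end{equation}

(1)$\Rightarrow$(2) Here $\cG$ is perfect, and $\Ext^j_X(\cG,\cG)=0$ for $j>0$. The local-to-global spectral sequence degenerates by (V1). Hence, for every $\cA\in\add\cG$, we have $H^1(\sHom(\cG,\cA))=0$, and $\sExt^j(\cG,\cA)$ is acyclic for $j>0$.

Since $\cG$ is torsion-free, Auslander--Buchsbaum shows that $\sExt^j(\cG,\cO_X)$ vanishes for $j>2$, and has finite support for $j=2$. Being acyclic, it vanishes for $j=2$ too. Thus $\cG$ locally has projective dimension at most one. Set $\cB:=\sExt^1(\cG,\cO_X)$, an acyclic sheaf supported on $C_I$. Tensoring the triangle
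\[
\cG^*\to\mathbf{R}\sHom(\cG,\cO_X)\to\cB[-1]\to
\]
with $\cG'$ gives $\cB\otimes\cG'\cong\sExt^1(\cG,\cG')$, and a surjection $\sHom(\cG,\cG')\to\sTor_1(\cB,\cG')$. So $\cB\otimes\cG'$ is acyclic and $\sTor_1(\cB,\cG')$ has no $H^1$. It follows that
\[
\chi(\cB\otimes^{\mathbf L}\cG')=\chi(\cB\otimes\cG')-\chi(\sTor_1(\cB,\cG'))\leq0.
\]
On the other hand, by (V5) $\cB$ is an iterated extension of sheaves $\cO_{C_i}(-1)$ with $i\in I$. By Riemann--Roch and \eqref{positive}, each factor contributes $D\cdot C_i>0$ to this Euler characteristic. Hence $\cB=0$, so $\cG$ is locally free. We have already seen that $H^1(\cG^*)=0$.

(2)$\Rightarrow$(3) Since $H^1(Y,g^+_*\cV_{X^+})\subseteq H^1(\cV_{X^+})=0$, by \ref{basic} the sheaf $g^+_*\cV_{X^+}$ is a quotient of an object of $\add\cV_Y$. So by \ref{F on V}, $\cG$ is a quotient of an object of $\add\cN_{I^c}$, and therefore $\Ext^1_X(\nu_I\cV_X,\cG)=0$.

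Next, $g_*\cG^*\cong g^+_*\cV_{X^+}^*$, as both are pushed forward from the same bundle on $U$. Using $\mathbf{R}^1g_*\cG^*=0$,
\[
\Ext^1_X(\cG,\cN_{I^c})\cong H^1(Y,g^+_*\cV_{X^+}^*\otimes\cV_Y)\subseteq\Ext^1_{X^+}(\cV_{X^+},g^{+*}\cV_Y)=0,
\]
so $\Ext^1_X(\cG,\nu_I\cV_X)=0$ by (V1). Thus $\RHom_X(\nu_I\cV_X,\cG)$ is a $\nu_I\Lambda$-module of finite projective dimension, with no higher Ext groups to $\nu_I\Lambda$. It is therefore projective, so $\cG\in\add\nu_I\cV_X$.

By \eqref{positive} and \ref{mutation}, every $\cC_i$ is a summand of $\cG$. Further $\cG$ is basic, since restriction to $U$ gives $\End_X(\cG)\cong\Lambda^+$. Hence $\cG\cong\nu_I\cV_X$, and (3) follows.

(3)$\Rightarrow$(1) Pushing forward from $U$ gives $g^+_*\cV_{X^+}\cong g_*\nu_I\cV_X$. The counit $g^*g_*\nu_I\cV_X\to\nu_I\cV_X$ is surjective by \eqref{pullback} and \eqref{exchange}, so $\cG\cong\nu_I\cV_X$ by \ref{F on V}. Since $\sF$ is the identity over $U$, it induces an isomorphism $\Lambda^+\cong\End_X(\cG)\cong\nu_I\Lambda$.

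Again by \ref{F on V}, $\sF$ is computed termwise on bounded above complexes in $\add\cV_{X^+}$. This gives functorial isomorphisms
\[
\Psi_X\circ\sF\circ\Psi_{X^+}^{-1}\cong\Psi_X(\nu_I\cV_X\otimes^{\mathbf L}_{\nu_I\Lambda}-)\cong T_I\otimes^{\mathbf L}_{\nu_I\Lambda}-.
\]
By \ref{mutation} the middle functor is an equivalence, and its right adjoint is $\Phi_I$. This proves (1) and the final statement.
\end{proof}

\begin{cor}\label{local}
The functor $\sF$ is an equivalence if and only if it is so after base change to $\widehat{\cO}_{Y,y}$, for each $y\in g(C_I)$.
\end{cor}
\begin{proof}
By excellence, each base change satisfies \ref{flop setup}. By (V3), the pullback of $\cV_{X^+}$ has the same indecomposable summands as the tilting bundle of the base change of $X^+$. Now $\sF$ commutes with flat base change, and condition \ref{flop=mut}(2) can be checked on these completions.
\end{proof}

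\section{Perfect Contraction Algebras}

In view of \ref{local}, from now on we contract all the curves.

\begin{setup}\label{flopping}
In the setup \ref{general}, suppose that $n\geq1$, that $f$ is an isomorphism on $U:=X\setminus C$, and that $R$ is Cohen--Macaulay and $\mathbb{Q}$-Gorenstein. Set $M_i:=H^0(\cM_i)$, $N_i:=H^0(\cN_i)$, $M:=\bigoplus M_i$ and $N:=\bigoplus N_i$.
\end{setup}

Here $H^0$ is fully faithful on vector bundles, and commutes with duals. So $M_i$ and $N_i=M_i^*$ are indecomposable non-free reflexive modules, and $\Omega M_i\cong N_i$ by \eqref{euler}. For $I=\{1,\dots,n\}$, the dual of \eqref{euler} is the exchange sequence \eqref{exchange}, so $\nu_I\cV_X=\cV_X^*$. Thus \ref{flop=mut} reads
\begin{equation}\label{duality}
\sF\text{ is an equivalence}\iff M^+\cong N.
\end{equation}

\begin{lemma}\label{CM}
Let $R$ be as in \ref{general}, and Cohen--Macaulay. Let $X'\to\Spec R$ be projective and birational with $X'$ normal. Suppose that it is an isomorphism over the punctured spectrum $U$, and that its closed fibre has dimension at most one. Then $X'$ is Cohen--Macaulay, and $H^1(\cO_{X'})=0=H^1(\omega_{X'})$.
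\end{lemma}
\begin{proof}
By normality, $H^1(\cO_{X'})$ embeds in $H^1(U,\cO_U)=H^2_\m(R)=0$. Grothendieck duality then gives $\mathbf{R}\Gamma(\omega^\bullet_{X'})\cong\omega_R[3]$. The complex $\omega^\bullet_{X'}$ has cohomology $\omega_{X'}$ in degree $-3$ and, by normality, only one other cohomology sheaf, which is in degree $-2$ and has finite support. By (V1), this sheaf has no sections and $H^1(\omega_{X'})=0$.
\end{proof}

A minimal set of generators of $N_i$ gives an exact sequence
\begin{equation}\label{E res}
0\to\cK_i\to\cO_X^{a_i}\to\cN_i\to\cE_i\to0,
\end{equation}
and we let $\cJ_i$ be the image of the middle map. Then $H^0(\cK_i)=\Omega N_i$, all these sheaves have $H^1=0$, and $\cE_i$ is acyclic and supported on $C$. Applying $\Psi_X$ shows that $\Psi_X(\bigoplus\cE_i)\cong\Lambda_{\con}$. So $\bigoplus\cE_i$ is the universal sheaf of \ref{conj} (see \cite{DW} and \cite[3.5]{W}), and it is perfect if and only if $\pd_\Lambda\Lambda_{\con}<\infty$.

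\begin{thm}\label{perfect}
In the setup \ref{flopping}, consider the following conditions.
\begin{enumerate}
\item $\pd_\Lambda\Lambda_{\con}<\infty$.
\item $\Omega N_i\cong M_i$ for all $i$.
\item $R$ is a hypersurface.
\end{enumerate}
Then \textnormal{(3)$\Rightarrow$(2)$\Leftrightarrow$(1)}, and each condition implies that $\Ext^1_R(N,R)=0$. If $X$ is regular at some point of $C$, then all three are equivalent.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) Fix $i$, and drop it from $\cE_i,\cK_i,\cJ_i,a_i$. Since $H^0(\cE)=0$, the sheaf $\cE$ is Cohen--Macaulay of dimension one. By \ref{CM} and Auslander--Buchsbaum it locally has projective dimension two, so $\cK$ is locally free. Restricting to $U$ shows that $\det\cK\cong\cL_i$.

Write $\omega:=\omega_X$. The only non-zero Ext sheaves from $\cE$ to $\cO_X$ and to $\omega$ are
\[
\cE^\vee:=\sExt^2(\cE,\cO_X)=\Cok(\cO_X^a\to\cK^*),\qquad\cE^\dagger:=\sExt^2(\cE,\omega)\cong\cE^\vee\otimes\omega.
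\]
By Grothendieck duality $\cE^\dagger$ is acyclic. Since $\mathbf{R}\sHom(\omega,\omega)=\cO_X$, we also have $\cE^\vee\cong\sHom(\omega,\cE^\dagger)$.

\smallskip
\textbf{Step 1: $H^0(\cE^\vee)=0$.}
The bundle $\cK^*$ has degree $-1$ on $C_i$, so it surjects onto some $\cO_{C_i}(-k)$ with $k\geq1$. This surjection kills global sections, so it factors through $\cE^\vee$. Thus $\omega\otimes\cO_{C_i}(-k)$ is a quotient of $\cE^\dagger$, and has no $H^1$. It follows that $\omega$ has no quotient $\cO_{C_i}(-l)$ with $l\geq1$. This holds for every $i$, so by \ref{CM} and \ref{basic} the sheaf $\omega$ is globally generated. Hence $H^0(\cE^\vee)=\Hom_X(\omega,\cE^\dagger)=0$.

\smallskip
\textbf{Step 2: $\RHom_X(\cE,\cO_X)=0$.}
For a coherent sheaf $\cA$, set $\chi(\cE,\cA):=\sum(-1)^j\dim_\K\Ext^j_X(\cE,\cA)$. This is the Euler characteristic of $\cA$ tensored with the complex
\begin{equation}\label{dual complex}
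\cM_i\to\cO_X^a\to\cK^*.
\end{equation}
The complex \eqref{dual complex} is exact on $U$. So it has rank zero, and its determinant has a canonical trivialisation on $U$, which extends to a trivialisation on $X$ by normality.

We claim that $\chi(\cE,\cO_Z)=0$ for every integral closed subscheme $Z$ of codimension at least two. For a closed point or a curve $C_j$, this is Riemann--Roch. Any other $Z$ meets $U$, and is the spectrum of a one-dimensional complete local domain. By the case of points, we may replace $\cO_Z$ by its normalisation. Over a discrete valuation ring, the Euler characteristic of a generically exact complex of free modules is, up to sign, the valuation of its determinant. Here that valuation is zero, proving the claim.

Thus $\chi(\cE,-)$ factors through $\mathbb{Z}\oplus\Cl(X)$, via rank and first Chern class. Since $K_X$ is torsion, $\chi(\cE^\vee)=\chi(\cE,\cO_X)=\chi(\cE,\omega)=0$. By Step 1, $\cE^\vee$ is acyclic.

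\smallskip
\textbf{Step 3: $\Ext^1_X(\cK,\cK)=0$.}
Dimension shifting along \eqref{E res}, using $H^1(\cK)=0$ and Step 2, gives
\[
\Ext^1_X(\cK,\cK)\cong\Ext^3_X(\cE,\cK)\cong\Ext^2_X(\cE,\cJ).
\]
The last group lies in an exact sequence between $\Ext^1_X(\cE,\cE)$ and $\Ext^2_X(\cE,\cN_i)$. The first of these vanishes, since $\Hom_X(\cJ,\cE)=0=\Ext^1_X(\cN_i,\cE)$. By \eqref{euler} and Step 2, the second is $\Ext^1_X(\cE,\cM_i)$, which vanishes since $\cE$ is supported in codimension two.

\smallskip
\textbf{Step 4: $\cK\cong\cM_i$.}
By Step 3 and (V1), each $\cK|_{C_j}$ has no self-extensions, so the degrees of its line bundle summands differ by at most one. Their sum is $\delta_{ij}\geq0$, so all are non-negative. By \ref{basic}, $\cK$ is globally generated. Also $H^1(\cK^*)\cong\Ext^3_X(\cE,\cO_X)=0$, so $\cK\cong\cM_i\oplus\cO_X^b$ by (V3).

By Step 2 we have $\Ext^1_X(\cJ,\cO_X)=0$, so every map $\cK\to\cO_X$ extends to $\cO_X^a$. This says that $\Ext^1_R(N_i,R)=0$, and by minimality it forces $b=0$. Hence $\Omega N_i\cong M_i$.

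\smallskip
(2)$\Rightarrow$(1) Applying $\Hom_R(R\oplus N,-)$ to $0\to M_i\to R^{a_i}\to N_i\to0$ gives an exact sequence
\[
0\to\Psi_X\cM_i\to\Psi_X\cO_X^{a_i}\to\Psi_X\cN_i\to\Psi_X\cE_i\to0,
\]
in which the first three terms are perfect.

(3)$\Rightarrow$(2) Here $\omega_X\cong\cO_X$ and $H^1(\cM_i)=0=H^1(\cM_i^*)$, so $M_i$ is maximal Cohen--Macaulay by duality \cite[3.2.9]{VdB}. It has no free summand, so $\Omega N_i=\Omega^2M_i\cong M_i$ by \cite{E}.

Finally, suppose that (2) holds and that $X$ is regular at a point of $C$. The regular locus is open, so it contains a closed point $x$. Then $\cO_x$ is perfect, so lies in the thick subcategory generated by $\cV_X$. Applying $\mathbf{R}\Gamma$, the residue field lies in the thick subcategory generated by $R\oplus N$. Since $N$ is periodic, the residue field has bounded Betti numbers. This implies that $R$ is a hypersurface \cite{G}, as in the proof of \cite[6.11]{W}.
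\end{proof}

\section{Detecting the Equivalences}

\subsection{Quiver Grassmannians}

\begin{defin}
Let $Z=\bigoplus Z_i$ be a basic reflexive $R$-module, with each $Z_i$ indecomposable. Let $\Gr(Z)$ be the projective algebraic set of $\End_R(Z)$-stable subspaces $L=\bigoplus L_i$ of $Z/\m Z$ such that $L_i$ has codimension $\rank Z_i$ in $Z_i/\m Z_i$, for all $i$.
\end{defin}

By a \emph{pencil} we mean the set of subspaces lying strictly between two fixed subspaces $L'\subset L''$ with $\dim L''/L'=2$. The next lemma is a consequence of Karmazyn's description of $X$ as a moduli space \cite{Kar}. Only closed points are needed, so we give a direct proof.

\begin{lemma}\label{pencils}
In the setup \ref{flopping}, $\Gr(M)$ is a union of $n$ pencils.
\end{lemma}
\begin{proof}
Set $\cM:=\bigoplus\cM_i$. Each closed point $x\in C$ gives a point $\Ker(M/\m M\to\cM\otimes\cO_x)$ of $\Gr(M)$. Along $C_i$ these kernels form a subbundle of degree $-1$ of a trivial bundle. Such a subbundle is the sum of $\cO(-1)$ and a trivial bundle, so $C_i$ maps onto a pencil. It remains to show that every $L\in\Gr(M)$ arises from some $x$.

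Since $M$ has no free summand, $\K\oplus(M/\m M)/L$ is a quotient of the $\Lambda$-module $\Psi_X\cO_X=R\oplus M$. It corresponds to a quotient $\cP$ of $\cO_X$ in $\Per X$, supported on $C$, with $\chi(\cP)=1$ and $\chi(\cM_i\otimes\cP)=r_i$. By Riemann--Roch, the cohomology sheaves $\cP^0$ and $\cP^{-1}$ have the same length at the generic point of each $C_i$.

If $\cP^0=0$, then $\cP^{-1}$ has finite support and no sections, so $\cP=0$, which is impossible. Thus $\cP^0$ is a non-zero quotient of $\cO_X$, and has a section. Now
\[
1=\chi(\cP)=\dim H^0(\cP^0)+\dim H^1(\cP^{-1}),
\]
so $\cP^{-1}$ is acyclic, and hence zero by (V4). Therefore $\cP$ is a sheaf with finite support and length one, that is $\cP\cong\cO_x$.
\end{proof}

Conversely, a contraction can be built by blowing up a module. Compare \cite{T}, where crepant models of Gorenstein rings are recovered in this way.

\begin{lemma}\label{blowup}
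Let $R$ be as in \ref{flopping}. Let $Z=\bigoplus Z_i\neq0$ be a basic reflexive module without free summands, locally free on the punctured spectrum. If $\Ext^1_R(Z,R)=0$ and $\dim\Gr(Z)\leq1$, then there is a morphism $X'\to\Spec R$ as in \ref{flopping} with $M'\cong Z$.
\end{lemma}
\begin{proof}
Surjections $R^{a_i}\to Z_i$ embed the punctured spectrum in a product of Grassmannians over $R$. On its closure, the $i$th universal quotient bundle is the pullback of $Z_i$ modulo torsion. So $\End_R(Z)$ acts on the sum of these bundles, and the closed points of the closure inject into $\Gr(Z)$. By \ref{CM}, the normalisation $X'$ of the closure satisfies \ref{general}.

Let $\cG_i$ be the pullback to $X'$ of the $i$th quotient bundle. It is globally generated, and $H^0(\cG_i)=Z_i$. Dualising the universal sequence and using $H^1(\cO_{X'})=0$ gives $H^1(\cG_i^*)\cong\Ext^1_R(Z_i,R)=0$. By (V3), the $\cG_i$ are distinct members of the set $\{\cM'_j\}$. Since $\bigotimes\det\cG_i$ is ample, they exhaust it.
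\end{proof}

\begin{thm}\label{criterion}
In the setup \ref{flopping}, the following are equivalent.
\begin{enumerate}
\item There is a flop $X^+\to\Spec R$, as in \ref{flop setup}, for which $\sF$ is an equivalence.
\item $\pd_\Lambda\Lambda_{\con}<\infty$ and $\dim\Gr(N)\leq1$.
\end{enumerate}
In this case the flop does not depend on the ample divisor $D$.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) By \eqref{duality}, we can index the curves of $X^+$ so that $M_i^+\cong N_i$. Then $\Omega N_i\cong N_i^+\cong M_i$, so \ref{perfect} gives the first condition. The second is \ref{pencils} applied to $X^+$.

(2)$\Rightarrow$(1) By \ref{perfect}, $\Ext^1_R(N,R)=0$. So \ref{blowup} gives $X'$ with $M'_i\cong N_i$, and the proper transform of $\cL_i$ is $(\cL'_i)^*$. Hence for every ample Cartier divisor $D$ on $X$, the transform of $-D$ is Cartier and ample on $X'$. Thus $X'=\Proj\bigoplus_{k\geq0}H^0(U,\cO(-kD))$ is the flop with respect to $D$, and $\sF$ is an equivalence by \eqref{duality}.
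\end{proof}

\subsection{Matrix Factorisations}
In this subsection, keep the setup \ref{flopping} and suppose that $R=P/(h)$, where $P=\K[[x_1,\dots,x_4]]$. By \ref{perfect} and \cite{E}, there are $2r_i\times2r_i$ matrices $\varphi_i,\psi_i$ over the maximal ideal of $P$ such that
\[
\varphi_i\psi_i=\psi_i\varphi_i=h,\qquad\Cok\varphi_i=M_i,\qquad\Cok\psi_i=N_i.
\]
For $J\subseteq\{1,\dots,n\}$, a subscript $J$ denotes the direct sum over $i\in J$. Evaluating linear parts at $v\in\K^4$ gives maps
\[
\varphi_{J,v}\colon N_J/\m N_J\to M_J/\m M_J,\qquad\psi_{J,v}\colon M_J/\m M_J\to N_J/\m N_J,
\]
which depend linearly on $v$. We will estimate the dimension of
\[
\Sigma_J:=\sum_{v,w\in\K^4}\im(\varphi_{J,v}\circ\psi_{J,w})=\bigoplus_{i\in J}\Sigma_i.
\]

\begin{lemma}\label{lower}
If $X$ is regular at the generic point of $C_i$, then $\dim\Sigma_i\geq\min\{2,r_i\}$.
\end{lemma}
\begin{proof}
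Write $r=r_i$, $\varphi=\varphi_i$ and $\psi=\psi_i$. Choose a closed point $x\in C_i$ at which $X$ is regular, lying on no other $C_j$, and choose $z\in\cO_{X,x}$ restricting to a uniformiser of $C_i$. Since $R$ is complete, $B:=\cO_{X,x}/(z)$ is finite over $R$, and $\Spec B$ is a Cartier divisor on $X$ with line bundle $\cL_i$. The ring $B$ is regular, so $B\cong\K[[s,t]]$. Set $\fa:=\m B$. As $C$ has no embedded points, $\dim_\K B/\fa=r$.

The preimage in $\cM_i$ of the corresponding section $\cO_X\subset\cL_i$ is a trivial bundle, since $H^1(\cO_X)=0$. This gives an exact sequence
\[
0\to R^r\to M_i\to B\to0.
\]
Now $M_i$ needs $2r$ generators and $B$ needs $r$. So the first map lifts to a split injection $\iota\colon P^r\to P^{2r}$, with cokernel $\pi\colon P^{2r}\to P^r$ say. We claim that
\begin{equation}\label{B res}
0\to P^r\xrightarrow{\psi\iota}P^{2r}\xrightarrow{\pi\varphi}P^r\to B\to0
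\end{equation}
is the minimal free resolution of $B$ over $P$. Only exactness at $P^{2r}$ needs comment. If $\varphi(c)=\iota(b)$, then $b=hb'$ for some $b'$, because $R^r\to M_i$ is injective. So $\varphi(c)=\varphi\psi\iota(b')$, and hence $c=\psi\iota(b')$.

The space $\Ext^1_P(\K,\K)=\K^4$ acts on $\Tor^P_*(B,\K)$. In terms of \eqref{B res}, a vector $v$ acts by the linear part of the differential. In terms of the Koszul homology of $x_1,\dots,x_4$ on $B$, it acts, up to sign, by contraction with $v$. Comparing the two descriptions of the maps $\Tor_2\to\Tor_0=B/\fa$, we see that $\pi(\Sigma_i)$ contains the class of every coefficient of every Koszul $2$-cycle.

The ideal $\fa=(x_1,\dots,x_4)B$ has height two. Its syzygy module is free, generated by the columns of a $4\times3$ matrix $\Xi$, and $\fa$ is the ideal of $3\times3$ minors of $\Xi$ by the Hilbert--Burch theorem. Any $B$-linear combination of wedge products of two columns is a Koszul $2$-cycle. So $\pi(\Sigma_i)$ contains the image of the ideal of $2\times2$ minors of $\Xi$. By the Leibniz rule, this ideal contains $\partial_s\fa$ and $\partial_t\fa$.

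Order the monomials in $s,t$ by degree and then lexicographically, and call the smallest monomial of a power series its initial monomial. Let $s^k$ and $t^l$ be the least powers of $s$ and $t$ that are initial monomials of elements of $\fa$, say of $\alpha$ and $\beta$. Then $\partial_s\alpha$ and $\partial_t\beta$ have initial monomials $s^{k-1}$ and $t^{l-1}$, neither of which is an initial monomial of $\fa$. So both are non-zero in $B/\fa$, and they are linearly independent there unless $k=l=1$. In that case $r=1$.
\end{proof}

\begin{lemma}\label{upper}
Suppose that the conditions of \ref{criterion} hold, and let $J\neq\emptyset$. If for general $v\in\K^4$ there exists $L\in\Gr(N_J)$ with $\im\psi_{J,v}\subseteq L\subseteq\Ker\varphi_{J,v}$, then $\dim\Sigma_J\leq1$.
\end{lemma}
\begin{proof}
Index the curves of $X^+$ so that $M_i^+\cong N_i$, and contract those not in $J$. By \eqref{pullback} and \ref{pencils}, $\Gr(N_J)$ is a finite union of pencils. So one pencil, given by $L'\subset L''$ say, contains a suitable $L$ for a Zariski dense set of $v$. We drop $J$ from the notation. By linearity, $\im\psi_v\subseteq L''$ and $\varphi_v(L')=0$ for all $v$. Hence $\varphi_v\psi_w=\bar\varphi_v\bar\psi_w$, where $\bar\psi_w$ and $\bar\varphi_v$ are the induced maps to and from the plane $L''/L'$.

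For $v$ in the dense set, $\im\bar\psi_v\subseteq L/L'\subseteq\Ker\bar\varphi_v$. Thus $\rank\bar\varphi_v\leq1$ and $\bar\varphi_v\bar\psi_v=0$, for all $v$. In a linear space of maps of rank at most one, the non-zero members have either the same image or the same kernel. If the non-zero $\bar\varphi_v$ have the same image, or if there are none, then $\dim\Sigma_J\leq1$. Otherwise their common kernel contains $\im\bar\psi_w$ for general $w$, and so for all $w$. Then $\Sigma_J=0$.
\end{proof}

\subsection{The Classification}

\begin{thm}\label{classification}
In the setup \ref{flopping}, suppose that $X$ is regular at the generic point of every $C_i$. Then the conditions of \ref{criterion} hold if and only if $R$ is a hypersurface, and either $R$ has multiplicity two or $C\cong\PP^1$.
\end{thm}
\begin{proof}
($\Leftarrow$) By \ref{perfect}, we need only show that $\dim\Gr(N)\leq1$. If $C\cong\PP^1$, then $N$ has rank one and two generators, so $\Gr(N)\subseteq\PP^1$.

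The double point case goes back to \cite{VdB,BB}. Write $R=P'[t]/(t^2-h')$ with $P'$ regular, and let $\sigma$ be the involution $t\mapsto-t$. The module $M_i$ is free of rank $2r_i$ over $P'$, and $t$ acts on it by some matrix $\theta$. As in \cite{Kn}, we may take $\varphi_i=t-\theta$ and $\psi_i=t+\theta$, so $N_i\cong\sigma^*M_i$. Hence $\Gr(N)\cong\Gr(M)$, which is a curve by \ref{pencils}.

($\Rightarrow$) By \ref{perfect}, $R=P/(h)$ is a hypersurface. It is singular, since $\Cl(R)\neq0$. Suppose that $h$ has order at least three. Taking quadratic terms in $\varphi_J\psi_J=h$ then gives
\begin{equation}\label{sandwich}
\im\psi_{J,v}\subseteq\Ker\varphi_{J,v}\quad\text{for all }J\text{ and }v.
\end{equation}
Both subspaces are $\End_R(N_J)$-stable. Indeed, an endomorphism of $N_J$ lifts to a matrix $\beta$ with $\beta\psi_J=\psi_J\alpha$ for some $\alpha$. This forces $\varphi_J\beta=\alpha\varphi_J$, and we take linear parts in these two equations.

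Further, $\Cok\varphi_i^{T}\cong\Ext^1_P(M_i,P)\cong M_i^*\cong\Cok\psi_i$. By uniqueness of minimal resolutions, the matrices $\varphi_i^T$ and $\psi_i$ are equivalent, so $\varphi_{i,v}$ and $\psi_{i,v}$ have the same rank. With \eqref{sandwich}, this gives
\[
\dim\im\psi_{i,v}\leq r_i\leq\dim\Ker\varphi_{i,v}.
\]
The ring $\End_R(N_i)$ is local with residue field $\K$, so its simple module is one-dimensional. Hence there is a stable subspace of dimension $r_i$ between $\im\psi_{i,v}$ and $\Ker\varphi_{i,v}$, and \ref{upper} applies to $J=\{i\}$. Combining it with \ref{lower},
\[
\min\{2,r_i\}\leq\dim\Sigma_i\leq1.
\]
So $r_i=1$ and $\dim\Sigma_i=1$, for every $i$.

In particular, for general $v$ the $2\times2$ matrices $\varphi_{i,v}$ and $\psi_{i,v}$ are all non-zero, so have rank one. Now take $J=\{1,\dots,n\}$. Then $L:=\Ker\varphi_{J,v}$ lies in $\Gr(N)$, so \ref{upper} applies again and gives $n=\dim\Sigma_J\leq1$. Thus $\sum r_i=1$, that is $C\cong\PP^1$.
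\end{proof}

\begin{cor}\label{terminal}
In the setup \ref{flopping}, suppose that $X$ has terminal singularities. Then $\sF$ is an equivalence if and only if $\pd_\Lambda\Lambda_{\con}<\infty$, if and only if $X$ is Gorenstein. In particular, \ref{conj} holds for terminal singularities.
\end{cor}
\begin{proof}
Since $f$ is small and crepant, $R$ is terminal. By (V2), it is Gorenstein if and only if $X$ is. By Reid \cite[1.1]{Reid}, it is then a hypersurface of multiplicity two, and conversely every hypersurface is Gorenstein. Terminal $3$-fold singularities are isolated, so the result follows from \ref{perfect}, \ref{classification} and \ref{flop=mut}.
\end{proof}

\section{Examples}

\subsection{Equivalences over Non-Gorenstein Rings}
The regularity hypotheses in \ref{perfect} and \ref{classification} are needed.

\begin{example}\label{nonGor}
Let $A$ be a complete local quotient surface singularity which is not Gorenstein. Choose a system of parameters $a,b$ with $A/(ab)$ reduced, and set $R:=A[[u,v]]/(uv-ab)$. This ring is normal, Cohen--Macaulay and $\mathbb{Q}$-Gorenstein, but not Gorenstein. The matrix $\left(\begin{smallmatrix}u&a\\b&v\end{smallmatrix}\right)$ and its adjugate form a matrix factorisation of $uv-ab$. So the ideals $(u,a)$ and $(u,b)$ are dual reflexive modules, each is the syzygy of the other, and $\Ext^1_R((u,a),R)=0$. They are locally free on the punctured spectrum, and have two generators. By \ref{blowup} there is a flopping contraction with $M=(u,a)$, and by \ref{perfect} and \ref{criterion} its flop functor is an equivalence.
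\end{example}

\subsection{One Curve that Flops to Five}
By \ref{perfect} and \ref{classification}, to disprove \ref{conj}(1) it suffices to find a rational hypersurface triple point with a flopping contraction that is generically regular along a fibre $C\not\cong\PP^1$. The following example does more. Its equations are in the format of a Type II unprojection \cite{Pap}, but we verify everything directly.

\begin{thm}\label{counter}
Let $R:=\K[[x,y,u,w]]/(h)$, where
\[
h=y(xw-yu)+x(u^2-x^3)+w(w^2-xy^2).
\]
There is a flopping contraction $X\to\Spec R$ with the following properties.
\begin{enumerate}
\item $X$ has isolated canonical Gorenstein singularities, and $C$ is irreducible of multiplicity two.
\item $\pd_\Lambda\Lambda_{\con}<\infty$.
\item The flop $X^+$ exists, and has five exceptional curves.
\end{enumerate}
Consequently $\Db(\coh X)\not\simeq\Db(\coh X^+)$, and $\Lambda^+$ is not a mutation of $\Lambda$.
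\end{thm}
\begin{proof}
\textbf{Step 1: The base.}
The cubic part of $h$ is $x(yw+u^2)+(w^3-y^2u)$. Parametrise the conic $yw+u^2=0$ by $(y:u:w)=(\alpha^2:\alpha\beta:-\beta^2)$. Then $w^3-y^2u=-\beta(\alpha^5+\beta^5)$ vanishes at six distinct points $p_0,\dots,p_5$, where $p_0=(1:0:0)$. Let $\widetilde S$ be the blowup of $\PP^2$ at these points, with line class $H$ and exceptional curves $e_0,\dots,e_5$. The projectivised tangent cone $S$ of $R$ is the cubic surface obtained from $\widetilde S$ by contracting the conic $\Gamma=2H-\sum e_j$. Its only singularity is the node $(1:0:0:0)$.

The quartic part $-x^4-xy^2w$ of $h$ is non-zero at the node. So the blowup $Z\to\Spec R$ of $\m$ is a crepant resolution, with exceptional divisor $S$. Hence $R$ is an isolated canonical Gorenstein singularity.

\smallskip
\textbf{Step 2: The contraction.}
In $\PP^2_R$, with coordinates $(\tau:\lambda:\mu)$, let $X_0$ be the zero scheme of
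\begin{align*}
E_1&=\lambda w-\mu xy-\tau(xu-y^2),&E_2&=\mu w-\lambda y-\tau x^2,\\
E_3&=\lambda u-\mu x^2+\tau(w^2+xy),&E_4&=\mu u-\lambda x+\tau wy,\\
E_5&=\lambda^2-x\mu^2+y\tau\mu+xw\tau^2.
\end{align*}
Its closed fibre is the double line $\lambda^2=0$.

Over every other point of $\Spec R$, the linear forms $E_1,\dots,E_4$ have rank at least two. Indeed, suppose that they have rank at most one at some point. The minors in the columns of $\lambda$ and $\mu$ give $u^2=x^3$, $w^2=xy^2$ and $xw=yu$. So $(x,u,w)=(s^2,s^3,sy)$ for some $s$ in the residue field. In the columns of $\tau$ and $\lambda$, the minors of $E_2,E_4$, of $E_1,E_2$, and of $E_3,E_4$ are then, up to sign,
\[
s^6+sy^3,\qquad y^3-2s^5y,\qquad s^4y(1+2y).
\]
Since $1+2y$ is a unit of $R$, their vanishing forces $s=y=0$.

Next, there are identities
\begin{gather*}
\mu E_1=\lambda E_2-\tau xE_4+yE_5,\qquad\mu E_3=\lambda E_4+\tau wE_2+xE_5,\\
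\mu h=wyE_1+(w^2+xy)E_2+x^2E_3+(xu-y^2)E_4.
\end{gather*}
So on the chart $\mu=1$, the scheme $X_0$ is cut out over $\K[[x,y,u,w]]$ by $E_2,E_4,E_5$. Along the closed fibre their differentials are $dw$, $du$ and $\tau\,dy-dx$. Thus $X_0$ is regular of dimension three at all closed points other than $(1:0:0)$.

It follows that $X_0$ has a unique component dominating $\Spec R$, and that this component agrees with $X_0$ near those points. Let $X$ be its normalisation. Then $X\to\Spec R$ is birational, and finite over the punctured spectrum, so it is an isomorphism there. Its closed fibre is connected and finite over the double line, and maps isomorphically away from one point. So it is irreducible of multiplicity two, and $X$ has isolated singularities. By \ref{CM} we are in the setup \ref{flopping}, and $X$ is canonical Gorenstein since it is crepant over $R$. This proves (1), and (2) follows from \ref{perfect}.

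The divisor $D:=\{\tau=0\}$ is ample on $X$. It lies in the chart $\mu=1$, and its image in $\Spec R$ is parametrised birationally by $(x,y,u,w)=(s^2,t,s^3,st)$. This surface has multiplicity two, and its tangent cone is supported on $u=w=0$.

\smallskip
\textbf{Step 3: The flop.}
The hypersurface and the image of $D$ are algebraic, so we work over a neighbourhood of the origin in $\{h=0\}\subset\K^4$, and complete at the end. The proper transform $D_Z\subset Z$ of $D$ cuts out on $S$ twice the line $u=w=0$. This line is the image of $e_0$, so $D_Z$ pulls back to $2e_0+\Gamma$ on $\widetilde S$. Also $-S|_S=-K_S$ pulls back to $3H-\sum e_j$. Therefore $\Theta:=-2D_Z-3S$ pulls back to
\[
5H-5e_0-\sum_{j=1}^5e_j=\sum_{j=1}^5\ell_j,\qquad\text{where }\ell_j:=H-e_0-e_j.
\]
The $\ell_j$ are disjoint $(-1)$-curves which do not meet $\Gamma$, so they lie in the smooth locus of $S$. Since $S\cdot\ell_j=-1$, each has normal bundle $\cO(-1)^{\oplus2}$ in $Z$. Note that $\Theta\cdot\ell_j=-1$.

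Let $Z'$ be the Atiyah flop of $Z$ in these five curves, and mark proper transforms with a prime. Its central fibre consists of the five new curves $\ell'_j$, together with the surface $S'$ obtained from $S$ by contracting the $\ell_j$. Then $\Theta'|_{S'}$ is trivial, $\Theta'\cdot\ell'_j=1=S'\cdot\ell_j'$, and $-S'|_{S'}=-K_{S'}$ is ample. So $2\Theta'-S'$ is relatively ample and $\Theta'$ is relatively nef.

As $K_{Z'}$ is trivial, the basepoint-free theorem \cite[3.24]{KM} shows that a multiple of $\Theta'$ defines a contraction $Z'\to X^+$. This sends $S'$ to a point, and is an isomorphism elsewhere. Thus $X^+\to\Spec R$ is small with five exceptional curves, and a multiple of the proper transform of $-D$ is Cartier and ample. Since $\Pic X\cong\mathbb{Z}$, this is the unique flop of $X$, proving (3).

Finally, by (V4) the Grothendieck groups of perfect complexes on $X$ and $X^+$ have ranks two and six. So $X$ and $X^+$ are not derived equivalent. Since mutation is a derived equivalence, the last claim follows.
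\end{proof}

\end{document}
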